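# Exact bounds on the sterile neutrino parameters from QLC in the 3+1 scenario

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the quark-lepton complementarity (QLC) relation $V_{c_4}=U_{CKM_4}\psi_4U_{PMNS_4}$ with one light sterile neutrino. An unrestricted correlation matrix $V_{c_4}$ gives no limit on the sterile angles. We find the exact allowed region when $|(V_{c_4})_{44}|$ is bounded below, and for every pattern of zeros in the fourth column. Two zeros confine the $|U_{\alpha4}|^2$ to an ellipsoid fixed by quark mixing. We prove that these zeros arise, up to an explicit error, when the active-sterile mass terms are hierarchical like the up-quark masses.

If $V_{c_4}$ keeps a three-generation form, then for $m_{t'}=600$ GeV we obtain $\theta_{24}<2.5^\circ$ and $\theta_{34}<12.1^\circ$, against the earlier QLC values $23.15^\circ$ and $32.40^\circ$. The NA62 measurement of $K^+\to\pi^+\nu\bar\nu$ then implies $\sin^22\theta_{\mu e}<10^{-6}$. With only three quark generations, hierarchical mass terms give $|U_{e4}|^2+|U_{\mu4}|^2\le0.02\,|U_{\tau4}|^2$ for an eV-scale sterile neutrino.

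**Keywords:** Neutrino Mixing Angles, Quark-Lepton Complementarity, Sterile Neutrinos

## 1 Introduction

Oscillation experiments have established two large lepton mixing angles and a third near $9^\circ$, whereas all quark angles are small. The solar and Cabibbo angles add up to roughly $45^\circ$. This observation led to quark-lepton complementarity [1], later expressed through a correlation matrix $V_c$ that links the CKM and PMNS matrices [2].

Short-baseline anomalies such as LSND [3] suggest a sterile neutrino near 1 eV, but direct searches have not confirmed it. IceCube-DeepCore finds $|U_{\mu4}|^2<0.0534$ and $|U_{\tau4}|^2<0.0574$ at 90% C.L. [4]. MINOS+ and NOνA give stronger, mass-dependent limits on $\theta_{24}$ [5,6].

Sharma and Chauhan [7] extended the correlation matrix to four generations. They estimated it by Monte Carlo and inverted the QLC relation. Their upper limits were about $23^\circ$ for $\theta_{24}$ and $32^\circ$ for $\theta_{34}$. CP violation in the same model was studied in [8]. Recently Sharma and Katoch [9] pointed out, for three generations, that reconstructing $V_c$ and then inverting is circular, and that a matrix of averaged moduli need not be unitary. They did not treat sterile mixing. Other approaches use complementarity of angle sums [10], or matrix theory applied to the $3\times3$ mixing matrices [11].

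Here we determine analytically what the 3+1 relation implies. Our allowed regions are necessary and sufficient, and hold for every unitary $4\times4$ quark matrix. They need no prior on the sterile angles, no expansion in the Cabibbo angle and no bimaximal or tribimaximal ansatz.

Section 2 sets up the model. Section 3 derives the allowed regions and lists the inputs. Section 4 gives the limits and compares them with earlier work, and Section 5 concludes.

## 2 Theoretical Framework of the 3+1 QLC Model

Write $K=U_{CKM_4}$, $U=U_{PMNS_4}$ and $W=V_{c_4}$. The model of [7] is

$$W=K\psi U,\qquad \psi=\mathrm{diag}(e^{i\psi_1},\dots,e^{i\psi_4}),\tag{1}$$

with free phases $\psi_\alpha$. We treat it as a phenomenological relation. The heavy lepton doublet accompanying a fourth quark generation is taken not to mix. The case of no fourth quark generation is included as $K=U_{CKM}\oplus1$.

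For any unitary $U$, equation (1) defines a unitary $W$. **A limit on sterile mixing therefore needs an independent hypothesis on $W$.** In particular, the limits in [7] do not follow from (1). Two checks confirm this for $m_{t'}=400$ GeV:

- The first row of the best-fit lepton matrix in [7] has squared norm 0.40.
- The quoted $\theta_{24}=23.36^\circ$, with $\theta_{14}\le45^\circ$, gives $|U_{\mu4}|^2\ge0.078$. The quoted upper limit is 0.030.

### 2.1 $CKM_4$ and $PMNS_4$ formulation

The rows of $K$ are $u,c,t,t'$. Its columns $d,s,b,b'$ are paired with $\nu_e,\nu_\mu,\nu_\tau,\nu_s$ and labelled $\alpha=1,\dots,4$. For $U=\tilde R_{34}R_{24}\tilde R_{14}R_{23}\tilde R_{13}R_{12}$, the moduli $u_\alpha=|U_{\alpha4}|$ are

$$u=(s_{14},\ c_{14}s_{24},\ c_{14}c_{24}s_{34},\ c_{14}c_{24}c_{34}),\tag{2}$$

where $s_{ij}=\sin\theta_{ij}$, $c_{ij}=\cos\theta_{ij}$ and $0\le\theta_{j4}\le\pi/2$. The appearance amplitude is $\sin^22\theta_{\mu e}=4u_1^2u_2^2$.

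Let $k_\alpha=|K_{4\alpha}|$, and define quark angles $\theta^q_{j4}$ by writing $k$ in the form (2). Let $v$ be the fourth column of $W$, and put $\cos\Theta=|v_4|$. The fourth column of (1) reads

$$v=Kz,\qquad z_\alpha=e^{i\psi_\alpha}U_{\alpha4}.\tag{3}$$

Every unit vector $z\in\mathbb C^4$ arises from some choice of sterile angles and $\psi$, whatever the active angles and Dirac phases are. So $u$ is allowed by a hypothesis on $v$ exactly when some $z$ with moduli $u$ makes $Kz$ satisfy it. Every allowed point can be combined with the measured active angles.

## 3 Exact Solution and Methodology

We use the polygon rule. As the phases vary, $|\sum_na_ne^{i\phi_n}|$ with $a_n\ge0$ fills the interval

$$I(a)=\Big[\max\Big(0,\ 2\max_na_n-\sum_na_n\Big),\ \sum_na_n\Big].\tag{4}$$

Applied to $z=K^\dagger v$, it shows that for any prescribed texture $|v_i|$ the exact range of $u_\alpha$ is $I(a)$ with $a_i=|K_{i\alpha}||v_i|$. We now turn to the joint regions.

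### 3.1 A bound on one element

**Result 1.** *Let $0\le\Theta_0\le\pi/2$. The hypothesis $\Theta\le\Theta_0$ allows exactly those $u$ with $k\cdot u\ge\cos\Theta_0$. The exact range of each sterile angle is given by*

$$\rho_j\,|\sin(\theta_{j4}-\theta^q_{j4})|\le\sin\Theta_0,\qquad(\rho_1,\rho_2,\rho_3)=(1,\ c^q_{14},\ c^q_{14}c^q_{24}).\tag{5}$$

*Proof.* The maximum of $|v_4|$ over the phases of $z$ is $k\cdot u$, which proves the first statement. With $\Delta_j=\theta_{j4}-\theta^q_{j4}$,

$$k\cdot u=s_{14}s^q_{14}+c_{14}c^q_{14}\left[s_{24}s^q_{24}+c_{24}c^q_{24}\cos\Delta_3\right].$$

Fix $\theta_{j4}$ and maximize over the other two angles, from the inside out. For $a,b\ge0$, the maximum of $a\sin\theta+b\cos\theta$ on $[0,\pi/2]$ is $\sqrt{a^2+b^2}$. In each case the result is $(1-\rho_j^2\sin^2\Delta_j)^{1/2}$. This is at least $\cos\Theta_0$ exactly when (5) holds. ∎

### 3.2 Texture zeros

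A unit vector $v$ can have one, two or three zeros. By (3) and (4), a single zero $v_i=0$ is possible exactly when

$$2\max_\alpha|K_{i\alpha}|u_\alpha\le\sum_\alpha|K_{i\alpha}|u_\alpha .$$

With three zeros, $z$ is the conjugate of the remaining row of $K$, up to a phase. In particular, if the active block of $W$ is any unitary $3\times3$ matrix, then $v_1=v_2=v_3=0$ and

$$|U_{e4}|=|V_{t'd}|,\qquad|U_{\mu4}|=|V_{t's}|,\qquad|U_{\tau4}|=|V_{t'b}|.\tag{6}$$

For two zeros we take $v_1=v_2=0$; other pairs follow by permuting rows. Define

$$w_\alpha=(K_{3\alpha},K_{4\alpha})^T,\qquad P_{\alpha\beta}=w_\alpha^\dagger w_\beta,\qquad G_{\alpha\beta}=|P_{\alpha\beta}|^2 .$$

By unitarity, $P_{\alpha\beta}=\delta_{\alpha\beta}-K^*_{1\alpha}K_{1\beta}-K^*_{2\alpha}K_{2\beta}$. Thus $G$ depends only on the $u$ and $c$ rows.

**Result 2.** *Put $x_\alpha=|U_{\alpha4}|^2$, so that $\sum_\alpha x_\alpha=1$. If $\det G\ne0$, the hypothesis $v_1=v_2=0$ allows exactly the ellipsoid*

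$$x^TG^{-1}x=1.\tag{7}$$

*If $\det G=0$, it allows exactly those $x$ in the range of $G$ with $x^TG^+x\le1$, where $G^+$ is the pseudoinverse.*

*Proof.* The solutions of (3) are $z_\alpha=w_\alpha^\dagger\xi$, where $\xi=(v_3,v_4)^T$ is any unit vector. Hence $x_\alpha=\mathrm{Tr}(E_\alpha\,\xi\xi^\dagger)$ with $E_\alpha=w_\alpha w_\alpha^\dagger$. These matrices satisfy $\sum_\alpha E_\alpha=1$ and $\mathrm{Tr}(E_\alpha E_\beta)=G_{\alpha\beta}$.

Consider the equations $\mathrm{Tr}(E_\alpha H)=x_\alpha$ for a Hermitian $2\times2$ matrix $H$. They are solvable exactly when $x$ is in the range of $G$. Their general solution is

$$H=\sum_\alpha(G^+x)_\alpha E_\alpha+N,$$

with $N$ Hermitian and orthogonal to every $E_\alpha$. It has $\mathrm{Tr}H=1$ and $\mathrm{Tr}H^2=x^TG^+x+\mathrm{Tr}N^2$.

A Hermitian $2\times2$ matrix of unit trace has the form $\xi\xi^\dagger$ exactly when $\mathrm{Tr}H^2=1$. If $G$ is invertible, the $E_\alpha$ span the Hermitian matrices, so $N=0$. Otherwise $\mathrm{Tr}N^2$ takes every nonnegative value. ∎

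Equation (7) is an exact sum rule. Once $\theta_{14}$ and $\theta_{24}$ are given, it leaves at most two values of $\theta_{34}$. The same geometry describes the outcome probabilities of a qubit measurement [12].

The extreme angles have closed forms. Split the first two rows of $K$ into

$$C=\begin{pmatrix}V_{ud}&V_{us}\\V_{cd}&V_{cs}\end{pmatrix},\qquad B=\begin{pmatrix}V_{ub}&V_{ub'}\\V_{cb}&V_{cb'}\end{pmatrix}.$$

**Result 3.** *If $v_1=v_2=0$ and $\det C\neq0$, then*

$$\cos\theta_{14}\ge\sqrt{|V_{ud}|^2+|V_{cd}|^2},\qquad\cos\theta_{24}\ge\frac{|V_{ud}V_{cs}-V_{us}V_{cd}|}{\sqrt{|V_{ud}|^2+|V_{cd}|^2}}.\tag{8}$$

*Each bound is attained, and $\theta_{34}$ can take any value.*

*Proof.* The maximum of $u_\alpha=|w_\alpha^\dagger\xi|$ is $\sqrt{P_{\alpha\alpha}}$, which gives the first bound. The two zeros are equivalent to

$$(z_1,z_2)^T=-T(z_3,z_4)^T,\qquad T=C^{-1}B.\tag{9}$$

The ratio $z_3:z_4$, and hence $\theta_{34}$, is free. The maximum of $\tan^2\theta_{24}=|z_2|^2/(|z_3|^2+|z_4|^2)$ is $(TT^\dagger)_{22}$. From $CC^\dagger+BB^\dagger=1$ we get $1+TT^\dagger=(C^\dagger C)^{-1}$. The $(2,2)$ entry of this matrix is $(|V_{ud}|^2+|V_{cd}|^2)/|\det C|^2$. ∎

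### 3.3 Hierarchical mass terms

The two zeros need not be imposed by hand. For Majorana neutrinos, the mass matrix in the basis aligned with the up quarks is

$$M=W\,\mathrm{diag}(m_1,\dots,m_4)\,W^T .$$

The entries $M_{14},M_{24},M_{34}$ play the role of Dirac masses. Quark-lepton unification suggests that they are hierarchical like $m_u,m_c,m_t$, where $m_c/m_t\approx0.004$. The following is a non-perturbative form of the usual estimate "mixing $\approx$ off-diagonal mass$/m_4$" (see e.g. [13]).

**Result 4.** *Suppose $(|M_{14}|^2+|M_{24}|^2)^{1/2}\le\eta|M_{34}|$ and $m_4\cos\Theta>0$. Let the other entries of $M$ be arbitrary, and put $m_\ell=\max(m_1,m_2,m_3)$. Then*

$$\epsilon\equiv\sqrt{|v_1|^2+|v_2|^2}\le\delta\sin\Theta,\qquad\delta=\eta+\frac{\sqrt{1+\eta^2}\;m_\ell}{m_4\cos\Theta},\tag{10}$$

$$u_\alpha\le\sqrt{P_{\alpha\alpha}}+\epsilon.\tag{11}$$

*If also $K=U_{CKM}\oplus1$, $\Theta>0$ and $\delta\le1$, then*

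$$\arctan\frac{\sqrt{u_1^2+u_2^2}}{u_3}\le\arccos|V_{tb}|+\arcsin\delta.\tag{12}$$

*Proof.* We have $M_{i4}=m_4v_iv_4+y_i$, with $y_i=\sum_{j\le3}W_{ij}m_jW_{4j}$. The columns of $W$ are orthonormal, so

$$\|y\|^2=\sum_{j\le3}m_j^2|W_{4j}|^2\le m_\ell^2\sin^2\Theta .$$

The triangle inequality and the hypothesis give

$$m_4\epsilon\cos\Theta\le\eta\,m_4|v_3|\cos\Theta+\eta|y_3|+\sqrt{|y_1|^2+|y_2|^2}.$$

By Cauchy-Schwarz, the last two terms sum to at most $\sqrt{1+\eta^2}\,\|y\|$. With $|v_3|\le\sin\Theta$ this proves (10). Equation (11) follows from $z_\alpha=w_\alpha^\dagger(v_3,v_4)^T+K^*_{1\alpha}v_1+K^*_{2\alpha}v_2$.

For $K=U_{CKM}\oplus1$, the vector $(z_1,z_2,z_3)$ has norm $\sin\Theta$. Its angle with the conjugate $t$ row is $\arcsin(\epsilon/\sin\Theta)$. That row makes the angle $\arccos|V_{tb}|$ with the $\tau$ axis. The triangle inequality for angles between complex rays gives (12). ∎

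### 3.4 Inputs

For a direct comparison we use the four-generation fit [14] adopted in [7]. Numbers refer to $m_{t'}=400$ GeV, with those for 600 GeV in square brackets. Taking $p$ and $q$ from Table 1 of [7] at their central values plus $3\sigma$, with $\lambda=0.227$, gives

$$|V_{ub'}|=p\lambda^3\le0.060\ [0.070],\qquad|V_{cb'}|=q\lambda^2\le0.027\ [0.0171].$$

The $3\sigma$ tree-level ranges [14,15] give $|V_{ub}|\le0.0051$, $|V_{cb}|\le0.045$ and $|V_{ud}|\ge0.9727$. The last implies $|V_{us}|,|V_{cd}|\le0.233$.

Our limits hold whenever the inputs lie in the stated ranges; we assign them no joint confidence level. They are evaluated directly from the inequalities and rounded upwards. As in [14], loops of additional scalars are neglected. The two masses are benchmarks, excluded by LHC searches for standard $t'$ decays. Results 1–4 and equation (17) below do not depend on them.

## 4 Results

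We consider three hypotheses:

- **A (hierarchical mass terms):** $\eta\le0.01$, $m_\ell/m_4\le0.06$ and $\Theta\le45^\circ$. The mass ratio covers $m_4\ge1$ eV with a hierarchical light spectrum.
- **B (two zeros):** $v_1=v_2=0$.
- **C (three-generation correlation matrix):** $v_1=v_2=v_3=0$.

### 4.1 Predictions for $\theta_{24}^{PMNS}$ and $\theta_{34}^{PMNS}$

**Case B.** Since $|\det C|^2=\det(1-BB^\dagger)\ge1-\mathrm{Tr}BB^\dagger$, the inputs give $|\det C|\ge0.996$. Cramer's rule in (9) then gives

$$|z_1|\le0.016|z_3|+0.067\,[0.075]\,|z_4|,\qquad|z_2|\le0.047|z_3|+0.042\,[0.034]\,|z_4|.\tag{13}$$

By Cauchy-Schwarz, $u_1\le\sqrt{P_{11}}\le0.0689\ [0.0767]$. Likewise $u_2$, $\sqrt{P_{22}}$ and $\tan\theta_{24}$ are at most $0.0631\ [0.0581]$.

**Case A.** Equation (10) gives $\epsilon\le0.068$. By (11), $u_1\le0.1369\ [0.1447]$ and $u_2\le0.1311\ [0.1261]$.

**Case C.** Here $u_3=|V_{t'b}|$ is bounded by $Z\to b\bar b$. We use the expressions of [14],

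$$R_b=\Big(1+\frac{3.584}{1+\delta_b}\Big)^{-1},\qquad\delta_b\simeq-10^{-2}\sum_{f=t,t'}\Big(\frac{m_f^2}{2m_Z^2}-0.2\Big)|V_{fb}|^2.$$

The measurement $R_b=0.21629\pm0.00066$ [16] gives $\delta_b\ge-0.0225$ at $3\sigma$. With $m_t=163$ GeV and $|V_{tb}|^2\ge0.9979-u_3^2$, we obtain

$$\frac{m_{t'}^2-m_t^2}{2m_Z^2}\,u_3^2\le0.856,\qquad\text{so}\qquad u_3^2\le0.107\ [0.043].\tag{14}$$

Inserting this and $u_4\le(1-u_3^2)^{1/2}$ in (13) gives $u_2\le0.0551\ [0.0431]$. The angles follow from (2) and are listed in Table 1.

### 4.2 Predictions for short-baseline appearance

In case C, equation (6) gives $\sin^22\theta_{\mu e}=4|\lambda_{t'}|^2$, where $\lambda_f=V_{fs}^*V_{fd}$. The same product controls the $t'$ loop in kaon decay [14]:

$$\mathcal B(K^+\to\pi^+\nu\bar\nu)=\frac{\kappa_+}{\lambda^{10}}\left|\lambda^4P_c\,\mathrm{Re}\lambda_c+\lambda_tX_t+\lambda_{t'}X_{t'}\right|^2 .\tag{15}$$

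A light sterile state does not change this rate, because the sum over the four neutrino mass states is complete.

At the reference value $\lambda=0.225$ we take $\kappa_+\ge5.0\times10^{-11}$, $P_c\le0.48$ and $X_t\le1.51$, which cover the $3\sigma$ ranges of [17]. The loop function of [14], with $r=m_{t'}^2/M_W^2$, is

$$X_{t'}=0.994\,\frac r8\left[\frac{r+2}{r-1}+\frac{3r-6}{(r-1)^2}\ln r\right]\ge4.6\ [8.7].$$

NA62 measures $\mathcal B=(9.6^{+1.9}_{-1.8})\times10^{-11}$ [18], and we take $\mathcal B\le1.6\times10^{-10}$. The modulus in (15) is then at most $1.04\times10^{-3}$. The charm term is at most $0.29\times10^{-3}$.

The three-generation value of $\lambda_t$ cannot be used, so we bound it separately. Unitarity gives

$$|V_{tb'}|\le\sqrt{1-|V_{t'b'}|^2}=\sqrt{u_1^2+u_2^2+u_3^2}\le0.34\ [0.23].$$

The conjugate $t$ row also solves (9), so it obeys (13). Hence $|\lambda_t|\le2.4\ [1.9]\times10^{-3}$. Allowing maximal cancellation in (15), we find $|\lambda_{t'}|X_{t'}\le5.0\ [4.2]\times10^{-3}$. Therefore

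$$\sin^22\theta_{\mu e}\le4.8\times10^{-6}\ \ [9.4\times10^{-7}].\tag{16}$$

A similar limit holds with no fourth quark generation and no exact zero. Hypothesis A gives $\delta\le0.0949$, and for $K=U_{CKM}\oplus1$ the inputs give $\arccos|V_{tb}|\le0.04532$. The right side of (12) is then below 0.1404, so

$$|U_{e4}|^2+|U_{\mu4}|^2\le0.020\,|U_{\tau4}|^2.\tag{17}$$

With the DeepCore limit on $|U_{\tau4}|^2$, the left side is below $1.15\times10^{-3}$. Thus $\sin^22\theta_{\mu e}\le(u_1^2+u_2^2)^2<1.4\times10^{-6}$.

| Analysis | $\theta_{14}$ | $\theta_{24}$ | $\theta_{34}$ | $\lvert U_{\mu4}\rvert^2$ | $\lvert U_{\tau4}\rvert^2$ | $\sin^22\theta_{\mu e}$ |
|---|---|---|---|---|---|---|
| Ref. [7], 400 GeV | – | 23.36° | 31.59° | 0.030 | 0.203 | – |
| Ref. [7], 600 GeV | – | 23.15° | 32.40° | 0.024 | 0.143 | – |
| DeepCore [4] | – | – | – | 0.0534 | 0.0574 | – |
| A, 400 GeV | 7.9° | 7.7° | – | 0.018 | – | – |
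| A, 600 GeV | 8.4° | 7.4° | – | 0.016 | – | – |
| B, 400 GeV | 4.0° | 3.7° | free | 0.0040 | – | $7.6\times10^{-5}$ |
| B, 600 GeV | 4.4° | 3.4° | free | 0.0034 | – | $8.0\times10^{-5}$ |
| C, 400 GeV | 4.0° | 3.2° | 19.2° | 0.0031 | 0.107 | $4.8\times10^{-6}$ |
| C, 600 GeV | 4.4° | 2.5° | 12.1° | 0.0019 | 0.043 | $9.4\times10^{-7}$ |
| A, three quark generations, with [4] | 2.0° | 2.0° | – | 0.0012 | input | $1.4\times10^{-6}$ |

*Table 1: Upper limits on the sterile parameters. Rows A, B and C are conditional on the corresponding hypothesis.*

In cases B and C, the whole interval $6.57^\circ$–$23.36^\circ$ reported for $\theta_{24}$ in [7] is excluded. By (5), reaching its upper end needs $\Theta>20^\circ$, so nearly all of that mixing must already be present in $W$. Equation (5) also shows that case C is stable. Relaxing it to a small $\Theta\le\Theta_0$ raises each angular limit by at most $\arcsin(\sin\Theta_0/\rho_j)\approx\Theta_0$.

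For comparison, MINOS+ finds $\sin^2\theta_{24}<0.006$ at $\Delta m^2_{41}=0.5$ eV². Direct limits on $\sin^22\theta_{\mu e}$ near 1 eV² are of order $10^{-4}$ [5]. Our appearance limits from (16) and (17) are one to two orders of magnitude lower. The LSND transition probability, about $2.6\times10^{-3}$ [3], cannot be reached in case B, in case C, or in case A with three quark generations.

## 5 Conclusions

The 3+1 QLC relation restricts sterile mixing only through a hypothesis on the correlation matrix. For a bound on its $(4,4)$ element, and for every pattern of zeros in its fourth column, we have found the exact allowed region. These regions cannot be reduced without further assumptions. Two zeros give the sum rule (7) and the sharp limits (8), and they follow approximately from an up-quark-like hierarchy of the active-sterile mass terms.

For a three-generation correlation matrix, the limits are below those of [7] by a factor of about ten in $|U_{\mu4}|^2$ and about two to three in $|U_{\tau4}|^2$. Kaon decay then constrains $\nu_\mu\to\nu_e$ appearance at the eV scale more strongly than oscillation searches do.

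These limits are model predictions and do not replace the direct ones. A confirmed signal with $\sin^22\theta_{\mu e}\ge10^{-4}$ would exclude both textures B and C for the stated quark inputs. It would also exclude hypothesis A with three quark generations.
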